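# Hopf crossing numbers of algebraic knots and Fiedler's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiedler asked whether the Hopf crossing number $h$ of an algebraic knot equals its algebraic analogue $C_{alg}$. We solve this problem for torus knots: for $T(p,q)$ with $1<p<q$, equality holds if and only if $q\le 2p+1$. We determine $h(T(p,q))$ exactly in that range, and up to a universal factor for all $p,q$. For every algebraic knot we compute $C_{alg}$, show that Fiedler's first lower bound for $C_{alg}$ already holds for $h$, and prove $C_{alg}\le(64h+\frac12)^2$.

## 1. Introduction

Let $\pi:S^3\to\mathbb{CP}^1=S^2$ be the Hopf fibration. The *Hopf crossing number* $h(K)$ is the least number of double points of a generic projection $\pi(K')$, where $K'$ is isotopic to $K$. If $K$ is algebraic, $C_{alg}(K)$ is the same minimum taken only over intersections of a complex curve germ with sufficiently small round spheres centred at its singular point. Thus $h\le C_{alg}$.

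We describe a nontrivial algebraic knot by its Puiseux characteristic $(n;b_1,\dots,b_g)$; see [W]. The torus knot $T(p,q)$, with $1<p<q$ coprime, has characteristic $(p;q)$.

### Previous results

- Fiedler [F] proved $C_{alg}\ge b_1-n-1$ when $b_1<2n$, with equality for torus knots in that range. He gave a second bound for some knots with $g=2$, and asked whether $h=C_{alg}$.
- Mroczkowski [M1] classified the knots with $h\le1$ and confirmed equality for the algebraic ones. He also computed $h(T(p,q))$ for $q-p\le3$.
- In [M2] he showed that $h$ is unbounded on some families of knots, and suggested that it is unbounded on the knots $T(2,q)$.
- In [M3] he showed that $C_{alg}-h$ is unbounded on certain 2-cables. He also proved $h(T(2,q))\le(q-3)/2$ and noted that $h(T(2,7))=2$.

To my knowledge, the largest published lower bound on $h$ for a positive torus knot is $2$, and no upper bound for $C_{alg}$ in terms of $h$ was known.

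### New results

The first theorem shows that Fiedler's inequality is topological.

**Theorem A.** *Let $K$ be obtained from $T(p,\pm q)$, $1<p<q$, by $g-1\ge0$ cabling operations with winding numbers $p_2,\dots,p_g\ge2$. Then*
$$h(K)\ge \min(p,q-p)\,p_2\cdots p_g-1 .$$
*In particular, every algebraic knot satisfies $h\ge\min(n,b_1-n)-1$.*

The second shows that $h$ and $C_{alg}$ bound each other polynomially.

**Theorem B.** *Let $K$ be an algebraic knot and put $N=b_g-n-1$. Then*
$$\frac N{128}\le h(K)\le C_{alg}(K)\le\frac{(N+1)^2}{4}.$$
*Hence $C_{alg}(K)\le(64h(K)+\frac12)^2$.*

Proposition 5 gives an exact formula for $C_{alg}$ of every algebraic knot. For torus knots we obtain the following.

**Theorem C.** *Let $K=T(p,q)$ with $1<p<q$.*

1. *$C_{alg}(K)=q-p-2$ if $q>2p$ and $q\equiv1\pmod p$. Otherwise $C_{alg}(K)=q-p-1$.*
2. *$h(K)=q-p-1$ if $q<2p$, and $h(K)=p-1$ if $q=2p+1$.*
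3. *Always $(q-p-1)/128\le h(K)\le q-p-\lfloor q/p\rfloor$.*
4. *$h(K)=C_{alg}(K)$ if and only if $q\le2p+1$.*

In particular $h(T(2,q))$ grows linearly in $q$, which confirms the suggestion in [M2]. I do not determine the exact value of $h(T(p,q))$ for $q>2p+1$, nor whether $C_{alg}/h$ is bounded.

Theorem B rests on an inequality valid for all knots. Let $\tau$ and $\Upsilon$ be the usual concordance invariants [OSS]. As in [JMZ], let $HFK^-(K)$ be the $\mathbb F_2[v]$-module obtained by counting discs with $n_w=0$, weighted by $v^{n_z}$. Multiplication by $v$ preserves the Maslov grading $\mathrm{gr}_w$. Let $\mathrm{Ord}(K)$ be the least $e$ such that $v^e$ kills the torsion. Let $\mathrm{Ord}_0(K)$ be the same number for the summand with $\mathrm{gr}_w=0$.

**Theorem D.** *For every knot $K$ and $0<\theta\le\frac12$,*
$$\Lambda_\theta(K):=\frac{-\Upsilon_K(2\theta)}{\theta(1-\theta)}-2\tau(K)-2\,\mathrm{Ord}(K)-2\,\mathrm{Ord}_0(K)\le48\,h(K)+6 .$$

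Theorem A is proved in §§2–3 by a Borsuk–Ulam argument for families of Heegaard tori. It is inspired by Pardon's sweepout argument for torus knots [P] and by work on flipping Heegaard and bridge surfaces [HTT, JT]. Theorem D is proved in §5. There we reduce to a family of $(1,1)$-knots and approximate their Floer complexes using Hofer geometry on the torus.

## 2. Curves that meet great circles rarely

**Lemma 1.** *Suppose $K$ has a generic Hopf projection with $c$ crossings. After an isotopy of $K$, for every $u\in S^2$ the function $\langle u,\pi(\cdot)\rangle$ has at most $2c+2$ zeros on $K$, counted with multiplicity.*

Santos [S] proved a related statement for real algebraic curves. We give a direct proof.

*Proof.* Isotopies of $S^2$ lift to $S^3$, and central projection takes great circles to lines. So it suffices to redraw $\Gamma=\pi(K)$ in the plane so that every nonzero affine function has at most $2c+2$ zeros on it, with multiplicity.

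We first find a polygonal drawing that meets every generic line in at most $2c+2$ points. We use induction on $c$. For $c=0$ take a triangle.

If the four-valent graph $\Gamma$ has a loop edge, that edge bounds an empty monogon in $S^2$. Delete it, draw the remaining curve, and restore the loop as a small triangle. This adds at most two intersections with a line.

Otherwise $\Gamma$ has $2c$ edges and no loops. No three edges have the same endpoints. Indeed, the Gauss word would then contain a block $xyxy$, whereas the number of letters between two occurrences of a letter is always even. Subdivide one edge of each parallel pair and apply Fáry's theorem, which preserves the embedding. Each single edge becomes a segment and each parallel pair becomes a triangle. A generic line therefore meets the drawing at most $2c$ times.

View the drawing as a parametrized closed polygon. Every affine function has at most $2c+2$ cyclic sign changes along it, and cutting off a corner cannot increase this number. At each crossing where a branch has a corner, cut off that corner. All crossings are then transverse intersections of interiors of sides.

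Now convolve the parametrization with the normalized kernel $\cos^{2M}(t/2)$. By Pólya and Schoenberg [PS, Theorem 1], the number of zeros of such a convolution, with multiplicity, is at most the number of cyclic sign changes of the original function. As $M\to\infty$, the smoothed curves converge uniformly, and in $C^1$ away from corners. Near each corner, some linear coordinate keeps a positive derivative. So for large $M$ we obtain a generic immersion ambient isotopic to $\Gamma$. ∎

## 3. Flips and the proof of Theorem A

A *flip* is a smooth family of functions $F_u:S^3\to\mathbb R$, $u\in S^2$, such that $F_{-u}=-F_u$, zero is a regular value of every $F_u$, and every $\Sigma_u=F_u^{-1}(0)$ is a Heegaard torus. The family $\langle u,\pi(\cdot)\rangle$ is a flip. A small perturbation of a flip that remains odd in $u$ is again a flip.

Fix an embedded torus $T\subset S^3$ and put $Z_u=T\cap\Sigma_u$. Call $u$ *regular* if this intersection is transverse.

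Apply multijet transversality to $F$, viewed as a section of a line bundle over $\mathbb{RP}^2\times T$. After an arbitrarily small perturbation, $F$ is *generic for $T$*, meaning:

- regular parameters are dense;
- each $Z_u$ has at most two singular points, each an isolated point, a node or an ordinary cusp;
- by varying $u$ slightly, the nodes can be smoothed independently in either way.

Let $J\subset T$ be an essential simple closed curve. Define $\iota(J,u)$ to be the least value of $|J'\cap\Sigma_u|$ over curves $J'$ isotopic to $J$ in $T$ and transverse to $\Sigma_u$. Put $\iota=\infty$ if there is no such curve. For regular $u$, this is the geometric intersection number of $J$ with $Z_u$. By compactness, the condition "$\iota(J,u)<2R$ for all $u$" survives small perturbations of $F$.

**Lemma 2.** *Let $F$ be generic for $T$. For every $u$ and $J$, there are regular $u'$ arbitrarily near $u$ with $\iota(J,u')\ge\iota(J,u)$.*

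*Proof.* Let $J$ realize $m=\iota(J,u)$, and cut $T$ along $J$. In the resulting annulus, $Z_u$ is a graph with $m$ endpoints on each boundary circle.

Suppose fewer than $m$ edges separated the left endpoints from the right ones. Cut those edges, and take a thin neighbourhood of the left boundary together with the parts of the graph attached to it. One of its boundary curves is a core of the annulus crossing $Z_u$ fewer than $m$ times. This contradicts minimality.

By Menger's theorem, there are therefore $m$ edge-disjoint paths from left to right. Orient them from left to right. The remaining edges form a graph with even degrees, and we orient them along cycles. Each node now has two incoming and two outgoing edges, so it has a smoothing compatible with the orientations. The smoothed multicurve has algebraic intersection number $\pm m$ with $J$. By genericity it is isotopic, up to trivial circles, to a nearby regular $Z_{u'}$. ∎

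**Proposition 3.** *Let $K=T(p,\pm q)$ lie on a Heegaard torus $T$, and put $r=\min(p,q-p)$. For every flip there is $u$ with $\iota(K,u)\ge2r$.*

*Proof.* Suppose not, and make $F$ generic for $T$.

*Step 1: a sign for essential levels.* Let $u$ be regular, and suppose $Z_u$ has a component $\gamma$ that is essential in $T$, of class $(x,y)$. Since $Z_u$ bounds in $T$, there are at least two such components. Hence $|K\cdot\gamma|<r$. This excludes the slopes $(1,0)$, $(0,1)$ and $(1,\pm1)$, so $|xy|\ge2$.

The framing of $\gamma$ induced by $T$ is $xy$. By transversality, $\Sigma_u$ induces the same framing. So $\gamma$ is essential in $\Sigma_u$. Its absolute winding numbers $w_\pm$ in the solid tori $\{\pm F_u\ge0\}$ satisfy $w_+w_-=|xy|\ge2$. They are coprime, hence distinct.

Give $u$ the sign of $w_+-w_-$. This does not depend on $\gamma$, because disjoint essential curves on $\Sigma_u$ are parallel. Let $E^\pm\subset S^2$ be the closure of the set of parameters with sign $\pm$. Then $E^-=-E^+$.

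*Step 2: $E^+\cap E^-=\emptyset$.* Suppose parameters $u',u''$ of opposite signs are very close to some $u$. Identify $\Sigma_{u'}$ and $\Sigma_{u''}$ with $\Sigma_u$ by small isotopies. Their essential curves have winding numbers $w'_+>w'_-\ge1$ and $w''_->w''_+\ge1$. Two such curves intersect at least
$$w'_+w''_--w'_-w''_+\ge w'_-+w''_++1\ge3$$
times. Each of $Z_{u'}$ and $Z_{u''}$ bounds in $\Sigma_u$, because $T$ separates $S^3$. So each has at least two essential components, and their geometric intersection number in $\Sigma_u$ is at least $12$.

On the other hand, outside small discs about the singular points of $Z_u$, both multicurves run parallel to $Z_u$ and can be made disjoint. In each disc, each consists of at most two arcs and some trivial circles. So they can be made to meet at most four times per disc, and at most $8$ times in all. This is a contradiction.

*Step 3: a sign for the other levels.* Let $U^\pm$ be the set of $u$ such that $\pm F_u>0$ on some meridian and on some longitude of $T$. These sets are open, and $U^-=-U^+$. They are disjoint, because every meridian meets every longitude.

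If $u\notin E^+\cup E^-$, all nearby regular levels consist of trivial circles. By Lemma 2, some meridian and some longitude miss $Z_u$. They intersect, so $F_u$ has the same sign on both. Thus $u\in U^+\cup U^-$.

Now consider the map
$$u\mapsto\big(d(u,E^-)-d(u,E^+),\ d(u,S^2\setminus U^+)-d(u,S^2\setminus U^-)\big),$$
with first coordinate $0$ if $E^\pm$ are empty. It is a continuous odd map $S^2\to\mathbb R^2$ without zeros. This contradicts the Borsuk–Ulam theorem. ∎

Let $K_1=T(p,\pm q)$ lie on a Heegaard torus $T_1$. For $i\ge2$, let the cable $K_i$ lie on the boundary $T_i$ of a thin tube around $K_{i-1}$, with winding number $p_i$. Put $R_i=rp_2\cdots p_i$.

**Proposition 4.** *For every flip there is $u$ with $\iota(K_g,u)\ge2R_g$, computed on $T_g$.*

*Proof.* We use induction on $g$. The case $g=1$ is Proposition 3. Let $g\ge2$, suppose $\iota(K_g,u)<2R_g$ for all $u$, and make $F$ generic for $T_g$. Let $\lambda$ be a component of $T_g\cap T_{g-1}$. It is a longitude of $T_g$.

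Let $u$ be regular. A non-meridional essential component of $T_g\cap\Sigma_u$ is isotopic to $K_{g-1}$ or to a cable of it, and it lies on a Heegaard torus. A nontrivial cable of a nontrivial knot is not a torus knot. So $g=2$ and the component is a longitude. Its framings from $T_2$ and $\Sigma_u$ agree, and the latter is $\pm pq$. It is therefore parallel to $\lambda$.

Thus either $\iota(\lambda,u)=0$, or the essential components are meridians and $\iota(\lambda,u)=\iota(K_g,u)/p_g$. In both cases $\iota(\lambda,u)<2R_{g-1}$. By Lemma 2, this holds for every $u$.

By compactness, there are finitely many curves $J_1,\dots,J_l\subset T_g$ isotopic to $\lambda$ such that each $\Sigma_u$ meets some $J_j$ transversally in fewer than $2R_{g-1}$ points. Take a collar $T_g\times[0,1]$ in which $T_{g-1}$ is vertical. If $0<t_1<\dots<t_l$ are small enough, the curves $J_j\times\{t_j\}$ have the same property.

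Choose a path $\varphi_t$ of diffeomorphisms of $T_g$, equal to the identity near $t=0,1$, with $\varphi_{t_j}(\lambda)=J_j$. It defines a diffeomorphism $\varphi$ of $S^3$ supported in the collar. The single torus $\varphi(T_{g-1})$ contains all the curves $J_j\times\{t_j\}$, and each is isotopic on it to $\varphi(K_{g-1})$. So the flip $F_u\circ\varphi$ contradicts the inductive hypothesis. ∎

*Proof of Theorem A.* Put $K$ in the position given by Lemma 1, with $c=h(K)$. By Rolle's theorem and compactness, every flip sufficiently $C^\infty$-close to $\langle u,\pi(\cdot)\rangle$ satisfies $|K\cap\Sigma_u|\le2c+2$ for all $u$. Choose one that is generic for $T_g$. Then $\iota(K,u)\le2c+2$ for regular $u$, and hence for all $u$ by Lemma 2. Proposition 4 gives $c+1\ge R_g$.

For an algebraic knot, $n=pp_2\cdots p_g$ and $b_1=qp_2\cdots p_g$. ∎

## 4. The algebraic crossing number and an upper bound

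Let $\mathcal E$ be the set of integers $j>n$ divisible by the greatest common divisor of $n$ and all $b_i\le j$. A branch $x=t^n$, $y=\sum_{j>n}a_jt^j$ has characteristic $(n;b_1,\dots,b_g)$ exactly when all its exponents lie in $\mathcal E$ and all $a_{b_i}\ne0$. The characteristic and the knot type determine each other [W].

**Proposition 5.** *Every algebraic knot satisfies*
$$C_{alg}(K)=\min_{\substack{m\in\mathcal E\\ m\le b_1}}\ \sum_{\substack{\zeta^{m-n}=1\\ \zeta\ne1}}\min\{j>0:\ m+j\in\mathcal E,\ \zeta^j\ne1\}.\tag{1}$$

*Proof.* After a unitary change of coordinates, any realization has the form $x=t^n$, $y=\sum_{j\ge m}a_jt^j$, with $a_m\neq0$ and $n<m\le b_1$. Put $k=m-n$. The Hopf projection is $y/x=s^k$, where
$$s=t\,(a_m+a_{m+1}t+\cdots)^{1/k}$$
is a new local parameter. Write $t=\psi(s)$. The link is the curve
$$|\psi(s)|^{2n}(1+|s|^{2k})=\varepsilon^2 .$$
After rescaling, this curve converges smoothly to the unit circle as $\varepsilon\to0$.

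Double points are pairs $s,\zeta s$ on this curve with $\zeta^k=1$ and $\zeta\neq1$. If $s$ is on the curve, then $\zeta s$ is on it exactly when $|\psi(\zeta s)|=|\psi(s)|$. Put
$$d(\zeta)=\min\{j>0: a_{m+j}\ne0,\ \zeta^j\ne1\}.$$
If $d(\zeta)=\infty$, the projection is multiply covered and is not generic. Otherwise $s(\zeta t)-\zeta s(t)$ vanishes to order exactly $d+1$, where $d=d(\zeta)$. The same then holds for the inverse series $\psi$, so
$$\log\frac{\psi(\zeta s)}{\zeta\psi(s)}=\kappa_\zeta s^{d}+O(s^{d+1}),\qquad\kappa_\zeta\ne0 .$$
If $a_m=1$, then $\kappa_\zeta=a_{m+d}(1-\zeta^d)/k$. For small $\varepsilon$, the real part of this function has exactly $2d$ zeros on the curve. They are simple, so the corresponding crossings are transverse. Each unordered pair is counted twice, so a generic projection has $\sum_{\zeta\ne1}d(\zeta)$ crossings. This proves "$\ge$" in (1).

Conversely, fix $m$. Take $a_m=1$, and take nonzero $a_j$ with generic arguments for all $j\in\mathcal E$ with $m<j\le b_g+1$. This attains every inner minimum in (1). It remains to exclude triple points.

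Triple points $s,\zeta s,\zeta's$ for arbitrarily small $\varepsilon$ would give a point $s_0$ with $|s_0|=1$ and
$$\operatorname{Re}\kappa_\zeta s_0^{d(\zeta)}=\operatorname{Re}\kappa_{\zeta'}s_0^{d(\zeta')}=0 .$$
If $d(\zeta)=d(\zeta')=d(\zeta'/\zeta)=d$, then $1,\zeta^d,\zeta'^d$ are distinct. The equations would put these three points of a circle on a line, which is impossible. Otherwise we may relabel the three points so that $d(\zeta)\ne d(\zeta')$. The two equations then involve different coefficients, and have no common solution when the arguments are generic. ∎

Take $m=b_1$. Since $b_g$ and $b_g+1$ both lie in $\mathcal E$, every summand in (1) is at most $b_g-b_1+1$. Hence
$$C_{alg}(K)\le(b_1-n-1)(b_g-b_1+1)\le(N+1)^2/4.\tag{2}$$

Formula (1) and Theorem A also give $h=C_{alg}=b_1-n-1$ for every characteristic $(n;b_1,b_1+1)$ with $b_1<2n$.

**Lemma 6.** $h(T(p,q))\le q-p-\lfloor q/p\rfloor$.

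*Proof.* Put $k=q-p$. On $S^3\setminus\{x=0\}$ use the coordinates $(\arg x,\,y/x)\in S^1\times\mathbb C$. The curve
$$t\mapsto\big(2\pi pt,\ \rho(t)e^{2\pi ikt}\big),\qquad\rho(t)=2-\cos2\pi t,\quad|t|\le\tfrac12,$$
has type $T(p,q)$. Its projection has $k-1$ transverse double points, at $t=\pm j/(2k)$ for $0<j<k$.

Choose $t_0$ slightly below $1/(2p)$. Over the disc of radius $\rho(t_0)$, the knot is the single arc $|t|\le t_0$, and the first coordinate is injective on this arc. We may therefore replace its second coordinate by an embedded arc in that disc, without changing the knot type. This removes $\lfloor k/p\rfloor=\lfloor q/p\rfloor-1$ crossings. ∎

## 5. Proof of Theorem D

### 5.1. Reduction to spiral knots

Write the preimage of an annulus in $S^2$ as $\mathbb T\times[0,1]$, where $\mathbb T=\mathbb R^2/\mathbb Z^2$ and $\pi(x,y,t)=(x,t)$. Choose the coordinates so that the meridians of the complementary solid tori have classes $(1,1)$ at $t=0$ and $(1,0)$ at $t=1$.

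Take two points $z,w$ on a horizontal circle of $\mathbb T$. For $a\in\mathbb Z^k$, move them successively by
$$V_1,R_1,V_2,\dots,R_{k-1},V_k .$$
Here $V_i$ carries $z$ upward $a_i$ times around its vertical circle. The move $R_i$ is the clockwise half twist exchanging $w$ with the nearest lift of $z$ on its right. Close the resulting braid at each end by the horizontal segment running rightwards from $z$ to $w$. Call this knot $L_a$. Its projection is a spiral with $k-1$ crossings, one for each $R_i$.

**Lemma 7.** *If $h(K)=c$, then at most $2c$ oriented band moves turn $K$ into some $L_a$ with $k\le c+1$.*

*Proof.* A band along the fibre over a crossing realizes the oriented smoothing of that crossing. After $c$ bands, the projection consists of $l\le c+1$ disjoint circles. Whenever a complementary region has two boundary circles that induce the same orientation on it, merge them by an oriented band. After $l-k$ such moves, we have $k$ nested, coherently oriented circles.

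Smoothing the $k-1$ crossings of $L_a$ gives the same system of circles, and the stage $V_i$ lies over the $i$th circle. Two lifts of a circle to $S^3$ differ, up to isotopy, by an integer number of fibres. So a suitable $a$ gives the same link. The total number of bands is $c+(l-k)+(k-1)\le2c$. ∎

Suppose two knots are related by $B\le2c$ oriented bands. They cobound a surface of genus at most $c$. So their values of $\tau$ differ by at most $c$, and their values of $\Upsilon(2\theta)$ by at most $2\theta c$ [OSS].

By [JMZ, Proposition 4.1], there are $\mathbb F_2[v]$-maps between their modules $HFK^-$, in both directions, whose composites are multiplication by $v^B$. These maps use the decoration whose $w$-region is a strip, so they preserve $\mathrm{gr}_w$ by the grading formula of [Z]. Hence $\mathrm{Ord}$ and $\mathrm{Ord}_0$ each change by at most $2c$. In Lemma 7 we therefore have
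$$\Lambda_\theta(K)\le\Lambda_\theta(L_a)+14c.\tag{3}$$

### 5.2. The filtered complex of a genus-one diagram

Let $(\mathbb T,\alpha,\beta,w,z)$ be a doubly pointed Heegaard diagram of a knot $L\subset S^3$. Let $C$ be the complex over $\mathbb F_2$ generated by $\alpha\cap\beta$, with differential counting all bigons. Grade it by Maslov index, so that its one-dimensional homology lies in degree $0$. Put $\operatorname{sgn}\mathbf x=(-1)^{\deg\mathbf x}$. This is the local intersection sign.

Every point $P\notin\alpha\cup\beta$ defines a filtration $A_P$ by
$$A_P(\mathbf x)-A_P(\mathbf y)=n_P(\text{the domain from }\mathbf x\text{ to }\mathbf y),\qquad\sum_{\mathbf x}\operatorname{sgn}(\mathbf x)A_P(\mathbf x)=0.\tag{4}$$
The domain is the one determined by lifting the two curves to the plane.

This normalization is the standard one. Indeed, the associated graded complex has homology $\widehat{HF}(S^3)=\mathbb F_2$, in a single filtration level $e$. So $\sum\operatorname{sgn}(\mathbf x)\,t^{A_P(\mathbf x)}=t^e$, and differentiating at $t=1$ gives $e=0$. Thus $\mathrm{gr}_w=\deg-2A_w$ and $\mathrm{gr}_z=\deg-2A_z$.

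Put $A_\theta=(1-\theta)A_w+\theta A_z$. The graded barcode of $(C,A_\theta)$ is invariant under isotopies avoiding $z$ and $w$. It has two properties; compare [L, AL].

**(a)** Its infinite bar starts at $-\Upsilon_L(2\theta)/2$. For small $\theta$, this equals $\theta\tau(L)$.

**(b)** For small $\theta$, its finite bars correspond to the summands $\mathbb F_2[v]/(v^e)$ of $HFK^-(L)$, and have lengths $e\theta$. A degree-zero bar starting in $(-\frac12,\frac12)$ corresponds to a summand with $\mathrm{gr}_w=0$.

Property (a) is the definition of $\Upsilon$ in the form given in [L]. For (b), note that for small $\theta$, $A_\theta$ orders generators lexicographically by $(A_w,A_z)$. The associated graded complex of $A_w$ has homology of rank one, so every finite bar lies within one level of $A_w$. That associated graded complex, filtered by $A_z$, is exactly the data defining $HFK^-$.

### 5.3. A one-variable model

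Fix $a\in\mathbb Z^k$ and $0<\theta<\frac12$. Put
$$S_i=a_1+\dots+a_i,\qquad m=S_k,\qquad W=m^2+\sum_i(2i-1)a_i,\qquad\delta=2(k-1),$$
with $S_0=0$. Let $I_i=[(i-1)\theta,i\theta]$, and define
$$X_i(x)=\int_{(i-1)\theta}^x\mathbf 1_{I_i+\mathbb Z},\qquad\Psi(x)=\int_0^x\lfloor s\rfloor\,ds+\sum_ia_iX_i(x),\qquad\Phi=\Psi+\theta\Big(\frac W2-m\Big).$$

**Proposition 8.** *The barcode of $(C,A_\theta)$ for $L_a$ is within bottleneck distance $\delta\theta$ of the sublevel-set barcode of $\Phi$, placed in degree zero.*

*Proof.* Let $\varepsilon>0$ be small. Implied constants may depend on $a$ and $\theta$, but not on $\varepsilon$. We work in the plane, where a Hamiltonian $H$ generates the flow $\dot x=-H_y$, $\dot y=H_x$.

*Step 1: an area-preserving realization of the braid.* Let $D_i^z$ and $D_i^w$ be the rectangles
$$I_i\times[0,1]\quad\text{and}\quad[i\theta,1+(i-1)\theta]\times[0,1],$$
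each with a margin of width $\varepsilon$ removed. Their areas are $\theta$ and $1-\theta$, up to $O(\varepsilon)$.

Realize $V_i$ by the Hamiltonian $a_iX_i(x)$, with the indicator function smoothed within the margins. Its flow descends to $\mathbb T$. It fixes $D_i^w$ and translates $D_i^z$ by $(0,a_i)$.

For $R_i$, choose a smooth, centrally symmetric convex domain $\Omega$ almost filling the square $(i\theta,1+i\theta)\times(0,1)$. For $P\in\Omega$, let $r(P)$ be the area of the smallest concentric dilate of $\Omega$ containing $P$. Use a Hamiltonian $f(r)$, extended periodically, where $-\frac12\le f'\le0$ and $f$ vanishes near $\partial\Omega$. Where $f'=-\frac12$, orbits have period $2$, so the time-one map is the central symmetry.

Require $f'=-\frac12$ on an annulus $\{r_1\le r\le r_2\}$ containing $D_i^z+(1,0)$ and $\partial D_i^w$. Then $R_i$ takes $D_i^z+(1,0)$ to $D_{i+1}^z$ and $D_i^w$ to $D_{i+1}^w$. We may take $f$ constant for $r\le(1-2\theta)^2-O(\varepsilon)$. Hence
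$$0\le f\le2\theta(1-\theta)+O(\varepsilon)<2\theta.\tag{5}$$

Let $\alpha$ be the $x$-axis. Let $\beta_0$ be the graph of a smooth increasing approximation of $\lfloor x\rfloor$. Choose it invariant under translation by $(1,1)$, and disjoint from all integer translates of $D_1^z$ and $D_1^w$. Put
$$\beta=V_kR_{k-1}\cdots R_1V_1(\beta_0),\qquad\beta^\circ=V_k\cdots V_1(\beta_0).$$
After a small generic vertical shift of $\beta_0$, both curves are transverse to $\alpha$.

With $z\in D_k^z$ and $w\in D_k^w$, the images of $\alpha$ and $\beta$ in $\mathbb T$ form a Heegaard diagram of $L_a$. We orient $\mathbb T$ so that the differential decreases a primitive of $y\,dx$ along $\beta$. With this convention, the diagram represents either $L_a$ for all $a$, or its mirror for all $a$. Step 5 settles which.

*Step 2: removing the half twists.* Let $G$ be the primitive of $y\,dx$ on $\beta_0$ that vanishes at $x=0$. Transport it along each flow by the rule $\dot G=H+y\dot x$. It remains a primitive of $y\,dx$. Its value at a moving intersection point with $\alpha$ changes at the rate $H$. These values form the action filtration of $C$.

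We use Hofer continuity of Lagrangian Floer barcodes; see [KS]. It says that the time-one flow of a Hamiltonian on $\mathbb T$ with $|H|\le\eta$ moves the graded action barcode by at most $\eta$. It applies because the curves are essential, so bound no discs.

The curve $\beta$, with its primitive, is obtained from $\beta^\circ$ by $k-1$ conjugates of the flows $R_i$. Conjugation preserves the bound (5). So the two action barcodes are within $\delta\theta$ of each other.

Finally, $\beta^\circ$ is the graph of the derivative of a smoothing of $\Psi$, and its primitive is that smoothing. Its Floer complex is the Morse complex of this function. So its barcode tends to that of $\Psi$ as $\varepsilon\to0$.

*Step 3: the normalizing constant.* Put $\chi=\sum_{\mathbf x}\operatorname{sgn}(\mathbf x)G(\mathbf x)$. Initially $\chi=O(\varepsilon)$. Along a generic isotopy, $\chi$ is continuous through births and deaths of intersection points, and $\dot\chi=\sum\operatorname{sgn}(\mathbf x)H(\mathbf x)$. An arbitrarily small perturbation makes our isotopy generic.

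The flows $R_i$ do not change $\chi$, since their Hamiltonians vanish near $\alpha$. During $V_i$ we have
$$\dot\chi=a_i\int_{\mathbb R}X_i'(x)\Big(\mathbf 1[x>(i-1)\theta]-\mathbf 1[(x,0)\text{ lies below the curve}]\Big)dx.\tag{6}$$

The rectangle $D_1^z+(j,l)$ lies below $\beta_0$ exactly when $j\ge l+1$. Each $V_i$ adds $a_i$ to $l$, and each $R_i$ subtracts $1$ from $j$. So, just before $V_i$, the rectangle $D_i^z+(j,l)$ lies below the curve exactly when
$$j\ge l-S_{i-1}-i+2 .$$
At time $t$ of the flow $V_i$, the rectangles meeting $\alpha$ are those that started with $l=\lfloor-ta_i\rfloor$. Apart from the margins, (6) therefore equals
$$a_i\theta\big(\lfloor-ta_i\rfloor-S_{i-1}-i+2\big).$$
Its integral over $0\le t\le1$ is $-\theta a_i(S_{i-1}+\frac{a_i}2+i-\frac32)$. The margins contribute $O(\varepsilon)$. Summing over $i$ gives, for the final curve $\beta$,
$$\chi=-\theta\Big(\frac W2-m\Big)+O(\varepsilon).$$
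So the barcode of $(C,G-\chi)$ is within $\delta\theta+o(1)$ of that of $\Phi$.

*Step 4: from area to basepoints.* Differences of $G$ are areas of domains. By (4), it follows that
$$G-\chi=\int_{\mathbb T}A_P\,dP .$$
We have $A_P=A_z$ on $D_k^z$ and $A_P=A_w$ on $D_k^w$. The rest of $\mathbb T$ has area $O(\varepsilon)$. Therefore $G-\chi=A_\theta+O(\varepsilon)$, provided $|A_P|$ is bounded independently of $P$ and $\varepsilon$. We check this now.

Each $A_P$ vanishes on some generator, so it suffices to bound $A_P(\mathbf x)-A_P(\mathbf y)$. Up to sign, this is the sum of the winding numbers, about the lifts of $P$, of the loop formed by the arcs of $\alpha$ and $\beta$ between $\mathbf x$ and $\mathbf y$. Our isotopy moves points a bounded distance. So the loop lies in a fixed bounded set, and boundedly many lifts contribute.

The arc of $\beta$ is the image of an arc of the graph $\beta_0$, which subtends an angle of at most $2\pi$ at any point. It is therefore enough to bound the net rotation of the vector joining any two points during each flow.

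- Under $V_i$, the horizontal component of this vector is constant. So it turns by at most $\pi$.
- Under $R_i$, suppose the points do not lie in the same translate of $\Omega$. They stay in disjoint convex sets, so the vector turns by at most $\pi$.
- Otherwise, direct the vector towards the point with the larger value of $r$. It stays within $\pi/2$ of the outward normal to that point's convex orbit. The normal turns by at most $\pi$, so the vector turns by at most $2\pi$.

This proves the bound. Letting $\varepsilon\to0$ proves the proposition for the knot represented by the diagram.

*Step 5: chirality.* Take $k=1$ and $a_1=2$. For small $\theta$ we have $\min\Phi=\theta$, so the represented knot has $\tau=1$. The knot $L_a$ has a projection without crossings, so it is a positive torus knot or the unknot [M1]. Its mirror has $\tau\le0$. Hence the diagram represents $L_a$. ∎

### 5.4. Estimates

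Write $L=L_a$.

*The function $\Upsilon$.* We have
$$\int_0^x\lfloor s\rfloor\,ds=\frac{x^2-x}2+\frac{\{x\}(1-\{x\})}2 .$$
Also $X_i(x)-\theta(x-(i-1)\theta)$ is periodic with mean $\theta(1-\theta)/2$. So the mean of $\Psi$ over the unit interval centred at $\frac12-m\theta$ is
$$-\tfrac12\big(\tfrac12-m\theta\big)^2+\tfrac1{24}+\tfrac1{12}-\theta^2\sum_i(i-1)a_i+\tfrac12m\theta(1-\theta)=m\theta-\tfrac12W\theta^2 .$$
Hence $\min\Phi\le\frac12W\theta(1-\theta)$. By Proposition 8 and property (a),
$$\frac{-\Upsilon_L(2\theta)}{\theta(1-\theta)}\le W+4\delta.\tag{7}$$
By continuity this also holds at $\theta=\frac12$.

*An upper bound for $W$.* Since $W$ does not depend on $\theta$, we may now take $\theta$ very small. For $0\le i\le k$,
$$\Psi(i\theta)=\theta S_i,\qquad\Psi(1+i\theta)=\theta(m+S_i+i),$$
and $\Psi$ attains its minimum at one of these points. Let $s=S_j$ be the least of $S_0,\dots,S_k$. Proposition 8 and property (a) give
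$$\tau(L)\ge\frac W2-m+s+\min(m,0)-\delta.\tag{8}$$

Suppose $x_1<x_2<x_3$ and
$$\Psi(x_2)-\max\big(\Psi(x_1),\Psi(x_3)\big)=e\theta>0 .$$
Then $\Phi$ has a finite bar of length at least $e\theta$, starting between $\min\Phi$ and $\Phi(x_2)$. Proposition 8 and property (b) give $e\le\mathrm{Ord}(L)+2\delta$. If $\Psi(x_2)=O(\theta)$, they give $e\le\mathrm{Ord}_0(L)+2\delta$. Both inequalities are trivial when $e\le0$.

The triples $(-1,-1+k\theta,0)$ and $(0,2,2+k\theta)$ have $e=m-k$ and $e=-m-2k$ respectively. Thus
$$|m|\le\mathrm{Ord}(L)+2\delta+2k .$$
For $j>0$, the triple $(j\theta,1,1+j\theta)$ has $e\ge\min(m,0)-s-k$, and $\Psi(1)=m\theta$. Thus
$$s\ge\min(m,0)-k-\mathrm{Ord}_0(L)-2\delta .$$
This also holds for $j=0$, since then $s=0$.

Substitute these two bounds in (8), using $-m+2\min(m,0)=-|m|$. We get
$$W\le2\tau(L)+2\,\mathrm{Ord}(L)+2\,\mathrm{Ord}_0(L)+10\delta+6k .$$
Together with (7), this gives
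$$\Lambda_\theta(L)\le14\delta+6k=34(k-1)+6$$
for all $0<\theta\le\frac12$. Since $k-1\le c=h(K)$, inequality (3) proves Theorem D. ∎

## 6. Proofs of Theorems B and C

*Proof of Theorem B.* The upper bound is (2). For the lower bound, put $\mu=\min(n,b_1-n)$. If $\mu=1$, then $K=T(n,n+1)$ and $N=0$. So assume $\mu\ge2$. Theorem A gives $\mu\le h+1$, where $h=h(K)$. In particular $h\ge1$.

Let $\mu_0\ge\mu_1\ge\dots\ge\mu_l\ge2$ be the multiplicity sequence of the singularity, with the final ones omitted. Its description by the Euclidean algorithm [W] gives the following: $\mu_0=n$, the next $\lfloor n/\mu\rfloor$ terms equal $\mu$, and
$$\sum_i\mu_i=b_g+n-1-\mu_l .$$

We have $2\tau(K)=\sum\mu_i(\mu_i-1)$ and $\Upsilon_K=\sum\Upsilon_{T(\mu_i,\mu_i+1)}$; see [FK], which uses [BN]. With the formula of [OSS] for $T(m,m+1)$, the second identity reads
$$-\Upsilon_K(2\theta)=\sum_i\Big(\mu_i^2\,\theta(1-\theta)-\{\mu_i\theta\}(1-\{\mu_i\theta\})\Big).$$

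Algebraic knots are L-space knots [H], so their Floer complexes are staircases [OS]. The torsion of a staircase lies in negative $\mathrm{gr}_w$, so $\mathrm{Ord}_0(K)=0$. The torsion order is less than the bridge index [JMZ], and $K$ is a closed $n$-braid. So $\mathrm{Ord}(K)\le n-1$. Therefore
$$\Lambda_\theta(K)\ge\sum_i(\mu_i-\eta_i)-2(n-1),\qquad\eta_i=\frac{\{\mu_i\theta\}(1-\{\mu_i\theta\})}{\theta(1-\theta)} .$$

Take $\theta=\lfloor\mu/2\rfloor/\mu\in[\frac13,\frac12]$. Then $\eta_i\le\frac98$ for all $i$, and $\eta_i=0$ when $\mu_i=\mu$. We split the sum into three parts.

- The first term is at least $n-2$.
- The next $\lfloor n/\mu\rfloor$ terms have a total between $n-\mu+1$ and $n$.
- The remaining multiplicities sum to at least $N-\mu$, and each satisfies $\mu_i-\eta_i\ge\frac7{16}\mu_i$.

Theorem D now gives
$$\tfrac7{16}(N-\mu)-\mu+1\le48h+6 .$$
Using $\mu\le h+1$ and $h\ge1$, we conclude that $N\le113h+15\le128h$. ∎

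*Proof of Theorem C.* For $T(p,q)$, the set $\mathcal E$ consists of $2p,3p,\dots$ and all integers $\ge q$. In (1), the choice $m=q$ gives $q-p-1$.

Any other choice has $m=q-e$ with $e\ge1$, $p\mid m$ and $m\ge2p$. Then the $p-1$ nontrivial $p$th roots of unity contribute $e$ each, and every other root contributes at least $1$. The sum is therefore at least
$$(m-p-1)+(p-1)(e-1)=q-p-2+(p-2)(e-1),$$
with equality if $e=1$. The choice $e=1$ is available exactly when $q>2p$ and $q\equiv1\pmod p$. If $q>2p$ and it is unavailable, then $p\ge3$ and $e\ge2$, so the sum is at least $q-p-1$. This proves part 1.

Part 2 follows from Theorem A and Lemma 6. Part 3 follows from Theorem B and Lemma 6.

Parts 1 and 2 give $h=C_{alg}$ for $q\le2p+1$. If $q>2p+1$, then $\lfloor q/p\rfloor\ge2$, and $\lfloor q/p\rfloor\ge3$ when $q\equiv1\pmod p$. Lemma 6 and part 1 then give $h<C_{alg}$. This proves part 4. ∎
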